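\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\Typ}{\mathsf{T}}
\newcommand{\ex}[1]{\exists^{\geqslant #1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of complexity transfer\\
  for modal predicate logics of finite Kripke frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Shkatov has shown that, over one Kripke frame with finitely many worlds, the
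  one-variable, two-variable, fluted, guarded and monadic fragments of modal
  predicate logic are polynomial-time equivalent to the corresponding classical
  fragments, and inherit their small models.  We give a short proof of this
  theorem, with the same bounds.  Instead of unfolding a modal formula over the
  frame and then shrinking the result fragment by fragment, we write down its
  truth conditions directly as a classical sentence of polynomial size.  One
  such sentence, which records the current world in its predicate letters,
  serves for all the non-monadic fragments, and it is already in normal form.  A
  second, which records the current world in a variable, serves for the monadic
  fragments and makes the method of histograms unnecessary.
\end{abstract}

\section{Introduction}

Few fragments of modal predicate logic are decidable.  Over the usual classes of
frames, two variables and one monadic letter already lead to
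undecidability~\cite{RS19}, and the best-known remedy, monodicity~\cite{WZ01},
allows at most one free variable under a modal operator.

A different remedy is to fix a single frame with finitely many worlds, while
leaving the domains unrestricted.  Rybakov and Shkatov~\cite{RS24} proved that
monadic fragments then become decidable.  G\'omez \'Alvarez, Rudolph and
Strass~\cite{GRS22} translated first-order standpoint logic with a given number
of worlds into classical logic, using one copy of each letter per world, and
derived complexity results for formulas with no free variables under modal
operators.  Shkatov~\cite{Shk26} recently proved a transfer theorem for the
standard decidable fragments with no restriction of this kind.

The proof in~\cite{Shk26}, the only one we know of, has several layers.  A modal
formula is first unfolded into a classical formula of exponential size, with a
separate unfolding for guarded formulas.  Three renamings, for two-variable,
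fluted and guarded formulas, then compress the result.  The monadic fragments,
which are not closed under renaming, are handled by a second semantics, defined
on histograms of types.  The proof below has no unfolding, no second semantics,
and only one renaming.

\paragraph{Main result.}  We prove Theorem~1.1 of~\cite{Shk26}, which can be
stated as follows; the terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Transfer]
  \label{thm:main}
  Let $\Gamma$ be a fragment from Table~\ref{tab:bounds}, where the fluted
  fragments may be restricted to $k\ge1$ variables and the guarded ones to
  $k\ge2$ variables, and let $\Gamma_0$ be its $\square$-free part.  The
  following holds for every finite frame $\F$, both with expanding and with
  locally constant domains.
  \begin{itemize}
  \item[\textup{(1)}] Validity of $\Gamma$-formulas on $\F$ is decidable and
    polynomial-time equivalent to classical validity of $\Gamma_0$-formulas.  The
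    same is true if $\F$, listed explicitly, is given together with the formula.
  \item[\textup{(2)}] Unless $\Gamma$ is the two-variable fragment with
    counting, every $\vp\in\Gamma$ that is not valid on $\F$ is refuted in a
    model whose global domain is finite and obeys the bound in
    Table~\ref{tab:bounds}.  In particular, admitting only finite domains does
    not change validity.  In the exceptional case, $\Gamma_0$ lacks the finite
    model property and $\Gamma$ lacks the finite domain property.
  \end{itemize}
\end{theorem}

\begin{table}[t]
  \caption{The fragments, and bounds on the global domain of a model refuting
    $\vp$ over $\F=\langle W,R\rangle$.  Here $k$ bounds the number of variables,
    towers of exponentials are in $|\F|+|\vp|$, and $\Typ(\F,s)$ is the set of
    types for the $s$ unary letters of $\vp$ (Section~\ref{sec:types}).}
  \label{tab:bounds}
  \centering\small\smallskip
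  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.38\textwidth}
      >{\raggedright\arraybackslash}p{0.41\textwidth}l@{}}
    \toprule
    Fragment & Bound & Proof\\
    \midrule
    one variable, with counting and equality
      & $|W|\cdot2^{O(|\vp|)}$ & Theorem~\ref{thm:one}\\
    two variables, with counting and equality
      & none & Section~\ref{sec:proof}\\
    two variables, without counting, with or without equality
      & $2^{O(|W|\cdot|\vp|)}$ & Theorem~\ref{thm:two}\\
    fluted, without counting
      & $\max(1,k-2)$-fold exponential & Theorem~\ref{thm:fluted}\\
    fluted, with counting
      & $\max(1,k-1)$-fold exponential & Theorem~\ref{thm:fluted}\\
    guarded, with or without equality
      & $2^{|W|\cdot2^{O(|\vp|\log|\vp|)}}$; and $2^{O(|W|\cdot|\vp|)}$ if $k$ is
        fixed and all arities are at most $k$ & Theorem~\ref{thm:guarded}\\
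    monadic, with or without counting and equality
      & $\max(1,M_\vp+v_\vp-1)\cdot|\Typ(\F,s)|$; and $|\Typ(\F,s)|$ if both are
        absent & Theorem~\ref{thm:monadic}\\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Contributions.}  The theorem is Shkatov's, and only the proof is new.
The proof uses no result of~\cite{Shk26}.  From the literature it takes the
decidability of the classical fragments and three classical small model
theorems.
\begin{itemize}
\item \emph{One translation for all non-monadic fragments.}  We give each
  subformula a name at each world, and require the name to imply the truth
  condition of the subformula.  Such definitions go back to Scott~\cite{Sco62}
  and, in one-directional form, to Plaisted and Greenbaum~\cite{PG86}.  They are
  used for guarded formulas in~\cite{Gra99} and for standpoint logic
  in~\cite{GRS22}.  Our translation is closest to the guarded renaming
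  of~\cite[Section~4.3]{Shk26}.  Our observation is that this one construction
  also covers the other non-monadic fragments, and can be verified directly
  against the Kripke semantics.
\item \emph{A polynomial translation for monadic fragments.}  We show that, over
  a finite frame, the standard translation~\cite{vB83}, with two reused world
  variables~\cite{Gab81}, can be made monadic.  It is remarked
  in~\cite[Section~5]{Shk26} that histograms could be avoided for the full
  monadic fragments by guessing a small model.  That route gives the equivalence
  through a classical hardness theorem, whereas our reduction is explicit and
  needs none.
\item \emph{Short proofs of the domain bounds.}  The first translation produces
  a normal form, from which the bounds are read off.  The monadic bound is
  obtained by deleting elements, as in~\cite{Low15,RS24}, with the cap found
  in~\cite{Shk26}.  For fluted formulas with counting, the classical bound is
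  traced in~\cite{Shk26} through the lemmas of~\cite{PH21}.  We prove it
  directly, using Kojelis's idea of homogeneous models~\cite{Koj25}.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and states the classical results.
Section~\ref{sec:transfer} gives the first translation, and
Section~\ref{sec:bounds} derives the domain bounds from it.
Section~\ref{sec:monadic} deals with the monadic fragments,
Section~\ref{sec:proof} assembles the proof, and Section~\ref{sec:conclusion}
concludes.  The appendix proves the classical bound for fluted formulas with
counting.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Syntax and semantics}

We keep the definitions of~\cite{Shk26}.  Formulas are built from the atoms
$\bot$, $P(\bar x)$ and $x=y$ by means of $\to$, $\square$ and the quantifiers
$\ex{M}x$, where $M\ge1$.  Letters may have any arity, including $0$, and there
are no constants or function symbols.  The other connectives, $\Diamond$,
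$\exists$ (which is $\ex{1}$) and $\forall$ are abbreviations.  A formula is
\emph{without counting} if all its thresholds $M$ equal $1$.  The size $|\vp|$
counts each letter and variable as one symbol, and each threshold by its binary
length.  We write $v_\vp$ for the number of variables of $\vp$, free or bound,
and $M_\vp$ for its largest threshold ($1$ if there is none).  Thus
$M_\vp\le2^{|\vp|}$.

A formula is \emph{monadic} if its letters other than $=$ have arity at most $1$.

The formulas of \emph{level} $m\ge0$ are $\bot$, the atoms
$P(x_\ell,\ldots,x_m)$ with $1\le\ell\le m+1$, the atom $x_{m-1}=x_m$ if
$m\ge2$, the formulas $\ex{M}x_{m+1}\,\psi$ with $\psi$ of level $m+1$, and
everything obtained from these by $\to$ and $\square$.  A formula is
\emph{fluted} if it has a level.  In the fluted fragment without counting,
equality is excluded as well.

The \emph{guarded} formulas are generated from the atoms by $\to$, $\square$ and
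two rules:
\begin{itemize}
\item[(G)] form $\exists\bar y\,(\gamma\wedge\psi)$, where the \emph{guard}
  $\gamma$ is an atom containing the distinct variables $\bar y$ and all free
  variables of $\psi$;
\item[(U)] form $\exists y\,\psi$, where $\psi$ has no free variable other than
  $y$.
\end{itemize}
In guarded formulas, $\forall\bar y\,(\gamma\to\psi)$ stands for
$\neg\exists\bar y\,(\gamma\wedge\neg\psi)$.

A finite \emph{frame} $\F=\langle W,R\rangle$ is a non-empty finite set of worlds
with a binary relation.  Its size is $|\F|=|W|+|R|$, and
$R(w)=\{v:wRv\}$.  Put $R^{d}=R$ in the case of \emph{expanding} domains, and
$R^{d}=R\cup R^{-1}$ in the case of \emph{locally constant} domains.  The two
cases are treated together, so we fix one of them throughout.  A \emph{model}
over $\F$ gives each world $w$ a non-empty domain $D_w$, with $D_w\subseteq D_v$
whenever $wR^{d}v$, and interprets each letter at $w$ by a relation on $D_w$.
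Its \emph{global domain} is $D^+=\bigcup_wD_w$.  At a world $w$, equality is
identity, $\square$ ranges over $R(w)$, and $\ex{M}$ counts elements of $D_w$.  A
model \emph{refutes} $\vp$ if $\vp$ is false at some world $w$ for some values of
its free variables in $D_w$, and $\vp$ is \emph{valid} on $\F$ if no model over
$\F$ refutes it.  A fragment has the \emph{finite domain property} if each of its
non-valid formulas is refuted in a model with finite $D^+$.

It is enough to treat sentences, since we can pass to the universal closure.  In
the fluted case, we first lower all indices so that the least one is $1$; the
closure then has level $0$.  In the guarded case, we close $\vp(\bar x)$ as
$\forall\bar x\,(G(\bar x)\to\vp)$, for a fresh letter $G$, which may be made
true of all tuples.  This preserves the fragment, $v_\vp$, $M_\vp$ and the
domains of refuting models, and changes the size by a constant factor.

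\subsection{Classical fragments}

All the classical fragments in question are decidable: see~\cite{Low15} for the
monadic ones (counting quantifiers are definable from equality), \cite{GOR97} for
two variables, \cite{PH21} for the fluted ones and~\cite{Gra99} for the guarded
ones.  We use the following bounds on the size of their models.

\begin{proposition}[{\cite[Theorem~4.3]{GKV97}}]
  \label{prop:FO2}
  Let $\chi=\forall x\forall y\,\beta_0\wedge\bigwedge_i\forall x\exists
  y\,\beta_i$, where the $\beta$'s are quantifier-free and contain, besides
  equality, $r$ letters, all unary or binary.  If $\chi$ is satisfiable, it has a
  model with $O(|\chi|\cdot2^r)$ elements.
\end{proposition}

\begin{proposition}[{\cite[Theorem~1.2 with $t=2$, and Claim~2.1]{Fiuk26}}]
  \label{prop:GF}
  Let $\chi$ be a satisfiable guarded sentence, possibly with equality, whose
  other letters have positive arities, the largest being $\rho\ge2$.  Let $r$ be
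  the number of these letters plus the number of subformulas that begin with a
  maximal block of quantifiers and have a free variable.  Then $\chi$ has a model
  with at most $C\cdot2^{r\rho^{\rho}}$ elements, for an absolute constant $C$.
\end{proposition}

\begin{proposition}[\cite{PST19}]
  \label{prop:FL}
  For $k\ge3$, every satisfiable fluted sentence $\chi$ with at most $k$
  variables, and without counting or equality, has a model of size $(k-2)$-fold
  exponential in $|\chi|$.
\end{proposition}

The last bound is proved in Appendix~\ref{app}.  The symbol $\pm$ stands for an
optional negation.

\begin{proposition}
  \label{prop:FLC}
  Let $k\ge2$, and let $\chi$ be a satisfiable conjunction of sentences
  \begin{equation}
    \label{eq:fluted}
    \forall x_1\cdots\forall x_m\,(\alpha\to\pm\ex{M}x_{m+1}\,\beta),
    \qquad 0\le m<k,
  \end{equation}
  where $\alpha$ and $\beta$ are quantifier-free classical formulas of levels $m$
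  and $m+1$.  Then $\chi$ has a model of size $(k-1)$-fold exponential in
  $|\chi|$.
\end{proposition}

The form~\eqref{eq:fluted} includes the universal sentences
$\forall x_1\cdots\forall x_{m+1}\,\beta$, since
$\forall x_{m+1}\,\beta$ is equivalent to
$\top\to\neg\exists x_{m+1}\neg\beta$.

\begin{remark}
  \label{rem:conserv}
  A $\square$-free formula is valid on a frame if and only if it is classically
  valid.  Indeed, each world of a model carries a classical structure, and any
  classical structure can be placed at all worlds at once.
\end{remark}

\section{A transfer principle for finite frames}
\label{sec:transfer}

From now on, we fix a finite frame $\F=\langle W,R\rangle$ and a sentence $\vp$.

\subsection{Kripke models as classical structures}

For each world $w$, take a unary letter $D_w$ and a copy $P_w$ of each letter $P$
of $\vp$ other than $=$.  If $\lambda$ is an atom or a negated atom, then
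$\lambda_w$ results from it by replacing $P$ with $P_w$; equalities and $\bot$ do
not change.  We write $D_w(\bar y)$ for $\bigwedge_{y\in\bar y}D_w(y)$.  Put
\[
  \Ax:=\bigwedge_{w\in W}\exists x\,D_w(x)\ \wedge
  \bigwedge_{wR^{d}v}\forall x\,\bigl(D_w(x)\to D_v(x)\bigr),
\]
where $x$ is the variable of least index in $\vp$, or $x_1$ if there is none.
Modal formulas can be evaluated directly in a classical structure $\A$ for these
letters.  For every assignment $g$ in $\A$, we define $\A,w\Vdash^g\psi$ by the
Kripke truth conditions, reading $P$ at $w$ as $P_w$ and letting the quantifiers
at $w$ range over $D_w$.

\begin{lemma}
  \label{lem:struct}
  For every cardinal $\mu$, the sentence $\vp$ is refuted in a model over $\F$
  with $|D^+|\le\mu$ if and only if $\A,w\nVdash\vp$ for some world $w$ and some
  $\A\models\Ax$ with at most $\mu$ elements.
\end{lemma}

\begin{proof}
  A Kripke model gives such a structure with universe $D^+$.  Conversely, a
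  structure $\A\models\Ax$ becomes a Kripke model once each $P_v$ is restricted
  to $D_v$.  The restriction does not affect sentences: since domains expand, the
  evaluation of a sentence tests an atom at $v$ only on elements of $D_v$.
\end{proof}

\subsection{The translation}

We write every quantifier of $\vp$ in the form
$\ex{M}\bar y\,(\gamma\wedge\cdots)$.  When the fragment under consideration is
guarded, an application of (G) is read as a single such quantifier, with $M=1$
and guard $\gamma$.  In all other cases, $\bar y$ is one variable and $\gamma$ is
absent.

Push the negation in $\neg\vp$ inwards, leaving guards untouched.  The result
$\theta$ is built from literals by the operations in the left column below.  We
call the occurrences of formulas produced in this construction the \emph{nodes}
of $\theta$.  There are at most $|\vp|$ of them.

For a node $\psi$, let $\bar x_\psi$ list its free variables.  When the fragment
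is fluted, let $\bar x_\psi$ instead be $x_1,\ldots,x_m$, where $m$ is the number
of quantifiers above $\psi$.  The \emph{name} $[\psi]_w$ of $\psi$ at $w$ is the
atom $Q_{\psi,w}(\bar x_\psi)$, for a fresh letter $Q_{\psi,w}$.  Let
$\delta_{\psi,w}$ be the truth condition of $\psi$ at $w$, with names in place of
the children of $\psi$:
\[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{@{}l@{\qquad}l@{}}
    \toprule
    \psi & \delta_{\psi,w}\\
    \midrule
    \text{a literal }\lambda & \lambda_w\\
    \psi_1\wedge\psi_2,\quad\psi_1\vee\psi_2
      & [\psi_1]_w\wedge[\psi_2]_w,\quad[\psi_1]_w\vee[\psi_2]_w\\
    \square\psi_1,\quad\Diamond\psi_1
      & \bigwedge_{v\in R(w)}[\psi_1]_v,\quad\bigvee_{v\in R(w)}[\psi_1]_v\\
    \ex{M}\bar y\,(\gamma\wedge\psi_1)
      & \ex{M}\bar y\,\bigl(\gamma_w\wedge(D_w(\bar y)\wedge[\psi_1]_w)\bigr)\\
    \neg\ex{M}\bar y\,(\gamma\wedge\neg\psi_1)
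      & \neg\ex{M}\bar y\,\bigl(\gamma_w\wedge(D_w(\bar y)\wedge\neg[\psi_1]_w)\bigr)\\
    \bottomrule
  \end{array}
\]
Each $\delta_{\psi,w}$ is monotone in the names, and its free variables are among
$\bar x_\psi$.  The translation is the sentence
\[
  \Theta:=\Ax\ \wedge\bigvee_{w\in W}[\theta]_w\ \wedge\
  \bigwedge_{\psi,\,w}\forall\bar x_\psi\,\bigl([\psi]_w\to\delta_{\psi,w}\bigr).
\]
We call the conjuncts of the last group the \emph{clauses} of $\Theta$.

\begin{proposition}[Transfer principle]
  \label{prop:transfer}
  Let $\vp$ belong to a non-monadic fragment $\Gamma$ of Theorem~\ref{thm:main}.
  \begin{itemize}
  \item[\textup{(1)}] For every cardinal $\mu$, the sentence $\vp$ is refuted in a
    model over $\F$ with $|D^+|\le\mu$ if and only if $\Theta$ has a model with at
    most $\mu$ elements.
  \item[\textup{(2)}] The sentence $\Theta$ belongs to $\Gamma_0$, and is
    computable in time polynomial in $|\F|+|\vp|$.
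  \end{itemize}
\end{proposition}

\begin{proof}
  (1) By Lemma~\ref{lem:struct}, it suffices to show that a structure
  $\A\models\Ax$ expands to a model of $\Theta$ if and only if $\A,w\Vdash\theta$
  for some $w$.  If there is such a $w$, interpret every name $[\psi]_v$ by the
  truth of $\psi$ at $v$.  Then each name is equivalent to its $\delta$, and so
  $\Theta$ holds.

  Conversely, let an expansion $\B$ of $\A$ satisfy $\Theta$.  We show by
  induction on $\psi$ that, for all $w$ and $g$,
  \[
    \B\models^g[\psi]_w\quad\Longrightarrow\quad\A,w\Vdash^g\psi.
  \]
  If $[\psi]_w$ holds under $g$, then so does $\delta_{\psi,w}$.  By the induction
  hypothesis and monotonicity, $\delta_{\psi,w}$ remains true when each name in
  it is replaced by the truth of its node at its world.  After this replacement,
  it says that $\A,w\Vdash^g\psi$.  Since some $[\theta]_w$ holds, we get
  $\A,w\Vdash\theta$.

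  (2) There are at most $|W|\cdot|\vp|$ clauses, each of size
  $O(|W|\cdot|\vp|)$, and $\Ax$ has size $O(|\F|)$.  All of them are easily
  written down from a parse of $\vp$.  The translation introduces no equality, no
  threshold above $M_\vp$, and no new variable, except for $x_1$ when $\vp$ has
  none.  The first two conjuncts of $\Theta$ are guarded and, for fluted $\vp$,
  of level $0$.  In the fluted case, a clause is the closure
  $\forall x_1\cdots\forall x_m$ of a formula of level $m$, so it has level $0$.
  In the guarded case, the prefix $\forall\bar x_\psi$ is guarded by the name
  $[\psi]_w$.  A quantifier in $\delta_{\psi,w}$ is guarded by $\gamma_w$ if it
  comes from (G), and by $D_w(y)$ if it comes from (U).
\end{proof}

\section{Domain bounds for two-variable, fluted, and guarded fragments}
\label{sec:bounds}

In this section, $\vp$ is not valid on $\F$, and $n:=|W|\cdot|\vp|$.  By
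Proposition~\ref{prop:transfer}, $\Theta$ is satisfiable, and we only need to
find a small model of it.  Fix some model of $\Theta$, replace every nullary
letter by its truth value there, and drop the conjuncts without variables, which
are now true.  The resulting sentence $\Theta'$ is satisfiable, and each of its
models expands to a model of $\Theta$.  It has size polynomial in $n$ and
contains $O(n)$ distinct atoms.  Its conjuncts have the forms
\[
  \text{(a)}\ \ \forall\bar x\,\beta,\qquad
  \text{(b)}\ \ \forall\bar x\,(\alpha\to\ex{M}\bar y\,\beta),\qquad
  \text{(c)}\ \ \forall\bar x\,(\alpha\to\neg\ex{M}\bar y\,\beta),
\]
where $\alpha$ and $\beta$ are quantifier-free, and $\bar x$ is possibly empty and
disjoint from $\bar y$.  At most $n+|W|\le2n$ conjuncts have the form (b) or~(c).

\subsection{One-variable and two-variable fragments}

\begin{theorem}
  \label{thm:one}
  If $\vp$ has at most one variable, it is refuted with
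  $|D^+|\le2nM_\vp\le|W|\cdot2^{O(|\vp|)}$.
\end{theorem}

\begin{proof}
  Conjuncts (a) and (c) are preserved in substructures, and in (b) the tuple
  $\bar x$ is empty.  So it suffices to keep, in a model of $\Theta'$, $M$
  witnesses for each conjunct (b) whose premise is true.  The conjuncts
  $\exists x\,D_w(x)$ ensure that some element is kept.
\end{proof}

\begin{theorem}
  \label{thm:two}
  If $\vp$ has at most two variables and is without counting, it is refuted with
  $|D^+|\le2^{O(n)}$.
\end{theorem}

\begin{proof}
  Conjuncts (a) and (c) are universal, and each conjunct (b) can be written as
  $\forall x\exists y\,(\alpha\to\beta)$.  Thus $\Theta'$ has the form required by
  Proposition~\ref{prop:FO2}, except that it may have letters of arity above two.
  We remove them as in~\cite{GKV97}.  Replace each atom $A(x,y)$ of such a letter
  by $B_A(x,y)$, for a fresh binary letter $B_A$, and add the conjunct
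  \[
    \forall x\forall y\,\bigl(B_A(s,t)\leftrightarrow B_{A'}(s',t')\bigr)
  \]
  whenever $s,t,s',t'\in\{x,y\}$ and $A(s,t)$ and $A'(s',t')$ are the same atom.
  These conjuncts hold if $B_A$ is the relation defined by $A$.  Conversely, they
  make it consistent to declare $A(a,b)$ true exactly when $B_A(a,b)$ is, because
  such a fact involves at most two elements.  So the new sentence has models of
  the same sizes as $\Theta'$.  It has $O(n)$ letters and size polynomial in $n$,
  and Proposition~\ref{prop:FO2} gives the bound.
\end{proof}

\subsection{Fluted fragments}

\begin{theorem}
  \label{thm:fluted}
  If $\vp$ is fluted and has at most $k$ variables, it is refuted with $|D^+|$ at
  most $\max(1,k-1)$-fold exponential in $n$.  Without counting and equality,
  $\max(1,k-2)$-fold exponential suffices.
\end{theorem}

\begin{proof}
  The conjuncts of $\Theta'$ have the form~\eqref{eq:fluted}.  Apply
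  Proposition~\ref{prop:FLC} with $\max(2,k)$ variables for the first claim, and
  Proposition~\ref{prop:FL} with $\max(3,k)$ variables for the second.
\end{proof}

\subsection{Guarded fragments}

\begin{theorem}
  \label{thm:guarded}
  Let $\vp$ be guarded, and let $\rho\ge2$ bound both $v_\vp$ and the arities of
  the letters of $\vp$.  Then $\vp$ is refuted with $|D^+|\le2^{O(n\rho^\rho)}$.
\end{theorem}

\begin{proof}
  The sentence $\Theta'$ is guarded and has $O(n)$ letters, all of arity at most
  $\rho$.  Only the inner quantifier blocks of conjuncts (b) and (c) can begin a
  subformula with a free variable, and there are at most $2n$ of them.  Apply
  Proposition~\ref{prop:GF}, after adding a guarded tautology with a binary
  letter if all letters are unary.
\end{proof}

Taking $\rho=\max(2,|\vp|)$, or $\rho=k$ when $k$ bounds the arities, gives the
two entries of Table~\ref{tab:bounds}.

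\section{The monadic fragments}
\label{sec:monadic}

Now let $\vp$ be monadic.  We cannot use names, since they may have several
arguments.  On the other hand, we are free to use extra variables.

\subsection{A polynomial translation}

We represent each world $w$ by the elements of a fresh unary letter $L_w$.  Take
two fresh variables $z$ and $z'$.  If $u$ is one of them and $u'$ is the other,
define $\psi^u$, to be read as `$\psi$ holds at the world represented by $u$', by
\begin{align*}
  \lambda^u&:=\bigvee_{w\in W}\bigl(L_w(u)\wedge\lambda_w\bigr)
    \quad\text{for an atom $\lambda$},\\
  (\psi_1\to\psi_2)^u&:=\psi_1^u\to\psi_2^u,\\
  (\ex{M}x\,\psi)^u&:=\ex{M}x\,\Bigl(\bigvee_{w\in W}\bigl(L_w(u)\wedge
    D_w(x)\bigr)\wedge\psi^u\Bigr),\\
  (\square\psi)^u&:=\forall u'\,\Bigl(\bigvee_{wRv}\bigl(L_w(u)\wedge
    L_v(u')\bigr)\to\psi^{u'}\Bigr).
\end{align*}
Let $\mathit{Lab}$ be the conjunction of the sentences $\exists z\,L_w(z)$, for
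$w\in W$, and $\neg\exists z\,(L_w(z)\wedge L_v(z))$, for $w\ne v$.  Put
\[
  \Lambda:=\Ax\wedge\mathit{Lab}\wedge
  \exists z\,\Bigl(\bigvee_{w\in W}L_w(z)\wedge\neg\vp^z\Bigr).
\]

\begin{proposition}
  \label{prop:monadic}
  Let $\vp$ belong to a monadic fragment $\Gamma$ of Theorem~\ref{thm:main}.  Then
  $\Lambda$ belongs to $\Gamma_0$, is computable in time polynomial in
  $|\F|+|\vp|$, and is satisfiable if and only if $\vp$ is not valid on $\F$.
\end{proposition}

\begin{proof}
  The first two claims hold because each subformula is translated only once, all
  letters are at most unary, and neither equality nor counting is introduced.

  If $\A\models\mathit{Lab}$ and $g(u)\in L_w$, then, by induction on the
  subformula $\psi$ of $\vp$,
  \[
    \A\models^g\psi^u\quad\Longleftrightarrow\quad\A,w\Vdash^g\psi.
  \]
  Indeed, the sets $L_v$ are disjoint, so each disjunction in the definition
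  reduces to its part for the world $w$.  In the case of $\square$, the variable
  $u'$ then ranges over the representatives of the worlds in $R(w)$, and each of
  these worlds has one.

  Hence a model of $\Lambda$ satisfies $\Ax$ and makes $\vp$ false at some world.
  Conversely, given $\A\models\Ax$ with $\A,w\nVdash\vp$, add for each world $v$ a
  new element that belongs to $L_v$ and to no other relation.  The new elements
  lie outside all domains, so they affect neither $\Ax$ nor the truth of $\vp$,
  and we obtain a model of $\Lambda$.  Now apply Lemma~\ref{lem:struct}.
\end{proof}

\subsection{Types and small models}
\label{sec:types}

Let $P_1,\ldots,P_s$ be the unary letters of $\vp$.  The \emph{type} of an element
$a$ of a Kripke model consists of the pairs $\langle w,0\rangle$ with $a\in D_w$
and the pairs $\langle w,i\rangle$ such that $a$ satisfies $P_i$ at $w$.  It
belongs to the set $\Typ(\F,s)$ of all $t\subseteq W\times\{0,\ldots,s\}$ such
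that $\{w:\langle w,0\rangle\in t\}$ is non-empty, is closed under $R$, and
contains every world occurring in $t$.  Clearly, $|\Typ(\F,s)|<2^{(s+1)|W|}$.

\begin{theorem}
  \label{thm:monadic}
  Put $\kappa:=1$ if $\vp$ has neither counting nor equality, and
  $\kappa:=\max(1,M_\vp+v_\vp-1)$ otherwise.  If $\vp$ is not valid on $\F$, it is
  refuted with $|D^+|\le\kappa\cdot|\Typ(\F,s)|$.
\end{theorem}

\begin{proof}
  Let $\M$ refute $\vp$.  Let $B$ contain $\kappa$ elements of each type, or all
  elements of the type if there are fewer.  Restricting $\M$ to $B$ gives a model
  $\M'$ over $\F$: the domains $D_w\cap B$ are non-empty, because every realised
  type is still realised, and they inherit the inclusions between the $D_w$.

  We show by induction that $\M$ and $\M'$ agree on each subformula of $\vp$, at
  each world $w$ and under each assignment $g$ into $B$.  Only the case
  $\ex{M}x\,\psi$ needs an argument.  Let $X\subseteq D_w$ be the set of values of
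  $x$ that satisfy $\psi$ at $w$ in $\M$.  By the induction hypothesis, the
  corresponding set for $\M'$ is $X\cap B$.  If $X\subseteq B$, we are done.
  Otherwise take $b\in X\setminus B$.  Then $B$ contains $\kappa$ elements of the
  type of $b$, and it suffices to show that at least $M$ of them lie in $X$.

  Without counting and equality, we have $M=1$.  The truth of $\psi$ then depends
  only on the types of the values of its variables, by an immediate induction, so
  the retained element lies in $X$.  In the other case, at least
  $\kappa-(v_\vp-1)\ge M$ of the retained elements $b'$ differ from the values
  under $g$ of the variables of $\vp$ other than $x$.  Exchanging $b$ with such a
  $b'$ fixes those values and preserves all domains and all letters of $\vp$.
  Hence $b'\in X$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
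  (1) By Propositions~\ref{prop:transfer} and~\ref{prop:monadic}, $\vp$ is valid on
  $\F$ if and only if $\neg\Theta$, or $\neg\Lambda$ in the monadic case, is
  classically valid.  This sentence belongs to $\Gamma_0$ and is computed in time
  polynomial in $|\F|+|\vp|$.  The converse reduction is the identity, by
  Remark~\ref{rem:conserv}; if the frame is part of the input, we supply a frame
  with one world.  Decidability follows from that of $\Gamma_0$.

  (2) The bounds are Theorems~\ref{thm:one}--\ref{thm:guarded}
  and~\ref{thm:monadic}.  For two variables with counting, take the standard
  axiom of infinity
  \[
    \chi:=\forall x\exists y\,S(x,y)\ \wedge\ \forall y\,\neg\ex{2}x\,S(x,y)\
    \wedge\ \exists y\forall x\,\neg S(x,y).
  \]
  It holds for the successor relation on $\mathbb{N}$.  It has no finite model,
  since choosing an $S$-successor of each element gives an injection that is not
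  onto.  So $\neg\chi$ is not valid on $\F$, by Remark~\ref{rem:conserv}, although
  it is true at every world with a finite domain.
\end{proof}

\begin{remark}
  By part~(1), each fragment has the complexity of its classical counterpart, for
  which see~\cite{PH23,PH21}.  For the monadic fragment with counting, membership
  in $\mathrm{coNEXPTIME}$ follows from Theorem~\ref{thm:monadic}: guess a model of
  exponential size, and tabulate the truth values of all subformulas at all
  worlds under all assignments.  Hardness holds already without
  counting~\cite{Lew80}.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

A classical sentence that describes the truth of a modal formula has to keep
track of the current world.  The fragments with few variables, and the fluted and
guarded ones, allow it to do so in fresh predicate letters.  The monadic
fragments allow it to do so in a fresh variable.  Either way, no exponential
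unfolding is needed.

\paragraph{Further questions.}  The paper~\cite{Shk26} also contains results
beyond its Theorem~1.1, which we have not reproved.  They concern rigid
constants, other modal operators, and the complexity of monadic fragments with a
bounded number of letters.  We also leave open whether there is one equally
simple polynomial translation that preserves both monadicity and the number of
variables.

\appendix

\section{Proof of Proposition~\ref{prop:FLC}}
\label{app}

We use induction on $k$.  Both steps let one element stand in for all elements
that satisfy the same premises, as in Kojelis's homogeneous models~\cite{Koj25}.
Eliminating one variable at a time is the scheme of~\cite{PST19,PH21}.  Let
$\A\models\chi$.  We call a conjunct~\eqref{eq:fluted} \emph{positive} if its
quantifier $\ex{M}$ is not negated.

\paragraph{The case $k=2$.}  Choose a representative in each class of elements
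satisfying the same unary letters, and write $a^*$ for the representative of $a$.
Let $B$ consist of
\begin{itemize}
\item the representatives;
\item $M$ witnesses for each positive conjunct with $m=0$ whose premise is true;
\item $M$ witnesses for each positive conjunct with $m=1$ and each representative
  satisfying its premise.
\end{itemize}
Then $|B|\le2^{O(|\chi|)}$.  For $a\in B$, let $\tau_a$ be the permutation of $B$
that exchanges $a$ and $a^*$.  Define $\B$ on $B$ by keeping the nullary and
unary letters of $\A$ and putting, for binary $P$,
\[
  \B\models P(a,b)\quad\Longleftrightarrow\quad\A\models P(a^*,\tau_ab).
\]
Then $\langle a,b\rangle$ satisfies in $\B$ the same atoms of level $2$,
including $x_1=x_2$, as $\langle a^*,\tau_ab\rangle$ does in $\A$.  So, for each
conjunct with $m=1$, the element $a$ has as many witnesses in $\B$ as $a^*$ has in
$\A$ among the elements of $B$.  Moreover, $a$ and $a^*$ satisfy the same
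premises.  Hence the positive conjuncts hold in $\B$ by the choice of $B$, and
the others hold because $B$ is a subset of the universe of $\A$.  Conjuncts with
$m=0$ contain no binary letters, and hold for the same two reasons.

\paragraph{The case $k\ge3$.}  We construct a sentence $\chi'$ of the same form
with $k-1$ variables and size $2^{O(|\chi|)}$ that has models of the same sizes
as $\chi$.  The claim then follows by induction.

Write $\bar x$ for $x_2,\ldots,x_{k-1}$.  The conjuncts with $m=k-1$ are
\[
  \forall x_1\forall\bar x\,\bigl(\alpha_i\to\pm_i\ex{M_i}x_k\,\beta_i\bigr),
  \qquad i\in I,
\]
and $k$-ary letters occur only in these $\beta_i$.  For $S\subseteq I$, put
$\alpha_S:=\bigwedge_{i\in S}\alpha_i\wedge\bigwedge_{i\in I\setminus
  S}\neg\alpha_i$.  Take fresh letters $H_S$ and $P_S$, and let $\beta_i^S$ result
from $\beta_i$ by replacing each atom $P(x_1,\bar x,x_k)$ with $P_S(\bar x,x_k)$.
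As $k\ge3$, the variable $x_1$ does not occur in $\beta_i^S$, even in an
equality.  To obtain $\chi'$, replace the displayed conjuncts by
\[
  \forall x_1\forall\bar x\,\bigl(\alpha_S\to H_S(\bar x)\bigr)
  \qquad\text{and}\qquad
  \forall\bar x\,\bigl(H_S(\bar x)\to\pm_i\ex{M_i}x_k\,\beta_i^S\bigr),
\]
for all $S\subseteq I$ and $i\in S$, and lower the indices of the variables by
one in the sentences of the second kind.

Given a model of $\chi$, let $H_S(\bar b)$ hold if $\alpha_S(a,\bar b)$ holds for
some $a$.  In that case, fix one such $a$, and let $P_S(\bar b,c)$ hold exactly
when $P(a,\bar b,c)$ does.  This gives a model of $\chi'$.

Conversely, in a model of $\chi'$, each tuple $\langle a,\bar b\rangle$ satisfies
exactly one $\alpha_S$.  For this $S$, let $P(a,\bar b,c)$ hold exactly when
$P_S(\bar b,c)$ does.  If $\alpha_i(a,\bar b)$ holds, then $i\in S$ and
$H_S(\bar b)$ holds, so $\langle a,\bar b\rangle$ satisfies
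$\pm_i\ex{M_i}x_k\,\beta_i$.  This gives a model of $\chi$ on the same
universe.\qed

\end{document}
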